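# Complemented unconditional basic sequences: two copies of the lattice suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a complemented lattice anti-Euclidean unconditional basic sequence in an order-continuous Banach lattice $Y$ is equivalent to a complemented disjoint sequence in $Y\oplus Y$. This settles a problem left open by Casazza and Kalton. More generally, the $m$-th power of the sequence can be realized in $Y^{m+1}$, and $m+1$ is best possible for every $m$. We also show that $\ell_1(\ell_{p_i}^{N_i})$ has a unique unconditional basis, whatever the dimensions $N_i$, if $p_i$ decreases to $1$ fast enough.

## 1. Introduction

An unconditional basic sequence is lattice anti-Euclidean if the lattice it spans does not contain the spaces $\ell_2^d$ as uniformly complemented sublattices. Such sequences arise in deciding which Banach spaces have only one normalized unconditional basis, up to equivalence and permutation. That problem was studied systematically by Bourgain, Casazza, Lindenstrauss and Tzafriri [4], and a principal tool for it is due to Casazza and Kalton [5].

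They proved that a complemented lattice anti-Euclidean unconditional basic sequence in a nonatomic order-continuous lattice $Y$ is equivalent to a complemented disjoint sequence in $Y$ ([5], Theorem 3.4). If $Y$ is a sequence space, they obtained such a sequence in some power $Y^N$ ([5], Theorem 3.5). Their $N$ depends on the sequence and on the norm of the projection. They sketched an example in which $N=1$ fails, and left open whether $N=2$ is always enough.

The theorem was later applied to $c_0$-products [6] and extended to quasi-Banach lattices [3], and Albiac and Ansorena [1] showed that equal powers of bases can be cancelled. In these papers the exponent remains unspecified. It is usually absorbed by assuming that the basis is equivalent to its square. To our knowledge no absolute bound for $N$ was known.

Here we prove that $N=2$ always suffices (Theorem 3.6). This comes from a finer result (Theorem 3.7). For each $m$, the sequence splits into two parts. One part is equivalent to a sequence of distinct atoms of $Y$. The other is so thin that $m$ disjoint complemented copies of it fit into $Y$ together. Hence the $m$-th power of the sequence fits into $Y^{m+1}$. In Section 4 we show that $Y^m$ is not enough for any $m$, even for two bases of a single anti-Euclidean space.

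In Section 5 we deduce that any two unconditional bases of such a space agree apart from thin subsequences. In Section 6 we answer, for rapidly decreasing exponents, a second question from [5], on the spaces $\ell_1(\ell_{p_i}^{N_i})$. This gives elementary spaces with a unique unconditional basis which are not isomorphic to their squares. The first spaces with this property were found recently by Albiac and Ansorena [2], starting from a space of Gowers.

We use the anti-Euclidean hypothesis only through Lemma 3.3 of [5]. The main new step is a trace estimate (Lemma 3.3 below), which verifies Hall's marriage condition up to a factor $1-\varepsilon$. Hall's theorem was used in this subject by Wojtaszczyk [16] and in [5] and [1]. It also appears in the rigidity theorems for uniform Roe algebras of Vignati [15] and Zhang [17], where the operators are unitary.

## 2. Definitions and notation

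Scalars are real, and [11] is our reference for Banach lattices. An order-continuous lattice $Y$ with a weak unit is a Köthe function space on a $\sigma$-finite measure space $(\Omega,\mu)$, and $Y^*$ consists of functions acting by integration ([11], Theorem 1.b.14). We may write $\Omega=J\cup\Omega_0$, where $J$ is a countable set of points of measure one and $\Omega_0$ is nonatomic. The **atoms** of $Y$ are the nonzero multiples of $\chi_{\{j\}}$, $j\in J$.

A **sequence space** is such a lattice on a countable set $I$. Its unit vectors $e_n$ form an unconditional basis, with coordinate functionals $e_n^*$. We do not require $\|e_n\|=1$. For $A\subset I$, $X_A$ is the band of vectors of $X$ supported on $A$. The $m$-th power of the basis of $X$ is the natural basis of $X^m$. We write $X\prec Y$ if the basis of $X$ is equivalent to a complemented disjoint sequence in $Y$.

A family $\mathcal X$ of sequence spaces is **lattice anti-Euclidean** if there is no $M$ such that, for every $d$, some member contains $d$ disjoint vectors which are $M$-equivalent to the basis of $\ell_2^d$ and span an $M$-complemented subspace. A Banach space is **anti-Euclidean** if it does not contain uniformly complemented copies of the spaces $\ell_2^d$. All its unconditional bases are then lattice anti-Euclidean.

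We need three known results. The first is Krivine's inequality ([11], Theorem 1.f.14): for an operator $U$ between Banach lattices,
$$\Big\|\Big(\sum|Ux_i|^2\Big)^{1/2}\Big\|\le K_G\|U\|\,\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.\tag{2.1}$$
The second is Hall's theorem [8]: a family of finite sets has distinct representatives if any $p$ of its members cover at least $p$ points. The third is the following.

**Lemma 2.1** ([5], Lemma 3.3). *Let $\mathcal X$ be lattice anti-Euclidean and $M\ge1$. There is $\delta=\delta(\mathcal X,M)>0$ with the following property. Let $X$ be a band in a member of $\mathcal X$, let $Y$ be an order-continuous Köthe function space, and let $S:X\to Y$ and $T:Y\to X$ have norm at most $M$. If $0\le h_n\le|Se_n||T^*e_n^*|$ and $\int h_n\,d\mu\ge1/M$ for all $n$, then*
$$\int\max_n|\alpha_n|h_n\,d\mu\ge\delta\sum_n|\alpha_n|\qquad(\alpha\in c_{00}).$$

The lemma does not assume that $TS$ is the identity, and it is unaffected by rescaling the $e_n$. As in [5], we use it in dual form. By the Hahn–Banach theorem the functional $(\alpha_nh_n)\mapsto\delta\sum\alpha_n$ extends to $L_1(\mu;c_0)$ with norm at most one. Hence there are measurable functions $\phi_n$ with
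$$\phi_n\ge0,\qquad\sum_n\phi_n\le1,\qquad\int\phi_nh_n\,d\mu\ge\delta.\tag{2.2}$$

## 3. Splitting a complemented sequence

Our aim in this section is Theorems 3.6 and 3.7. Throughout, $X$ is a sequence space on $I$, and $Y$ is an order-continuous Köthe function space on $\Omega=J\cup\Omega_0$. The operators $S:X\to Y$ and $T:Y\to X$ satisfy $TS=\mathrm{Id}$ and $\|S\|,\|T\|\le M$, where $M\ge1$. Put $f_n=Se_n$ and $g_n=T^*e_n^*$, so that
$$\int f_ng_{n'}\,d\mu=\delta_{nn'}.$$

Let $V$ be the disjoint union of $I$ and $J$. On the sequence space $Z=X\oplus_\infty Y_J$, indexed by $V$, define $U(x,y)=(Ty,\chi_JSx)$. Then $\|U\|\le M$. The only nonzero entries of the matrix of $U$ are among $u_{jn}=f_n(j)$ and $u_{nj}=g_n(j)$. Put $L=2K_GM$.

The first lemma is a discrete form of the weighted $L_2$ theorem of Kalton, Lorist and Weis ([10], Section 2.3), which extends work of Rubio de Francia. We include a proof.

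**Lemma 3.1.** *There are weights $\omega_a>0$, $a\in V$, such that*
$$\sum_a\omega_a|Ux(a)|^2\le L^2\sum_a\omega_a|x(a)|^2$$
*for every finitely supported $x$.*

*Proof.* We may suppose that the unit vectors are normalized. Choose $\tau_a>0$ with $\sum\tau_a\le1$. For a finite set $F\subset V$ and $x$ supported on $F$, define $q(x)\in\mathbb R^F$ by
$$q(x)(a)=|Ux(a)|^2+\tau_a^2\sum_b\tau_b^2|x(b)|^2-L^2|x(a)|^2.$$
Suppose that a finite sum $\sum q(x_i)$ is strictly positive on $F$. Then $z=(\sum|x_i|^2)^{1/2}$ is nonzero, and
$$Lz\le\Big(\sum|Ux_i|^2\Big)^{1/2}+\|z\|\sum_{a\in F}\tau_ae_a.$$
By (2.1), $L\le K_GM+1$, which is false.

The sums $\sum q(x_i)$ therefore form a convex cone which misses the open positive orthant. By separation there is a nonzero $\omega^F\ge0$ with $\langle q(x),\omega^F\rangle\le0$ for all $x$. Taking $x=e_b$ gives $\tau_a^2\tau_b^2\omega_a^F\le L^2\omega_b^F$ for $a,b\in F$. Thus all coordinates of $\omega^F$ are positive, and their ratios have bounds independent of $F$. Normalize one fixed coordinate to be $1$, and take a pointwise cluster point as $F$ increases to $V$. ∎

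Replace each unit vector $e_a$ by $\omega_a^{-1/2}e_a$, changing coordinates in $X$, $Y$ and their duals accordingly. This is harmless for the theorems below. So **from now on the matrix $(u_{ba})$ has norm at most $L$ on $\ell_2(V)$.**

For $k\in\mathbb N$, say that $a\to b$ is a $k$-arrow if $|u_{ba}|\ge1/k$. Write $a\sim_kb$ if there are directed paths from $a$ to $b$ and from $b$ to $a$, each consisting of at most $k$ such arrows. These relations are reflexive and symmetric, they increase with $k$, and $a\sim_kb\sim_lc$ implies $a\sim_{k+l}c$. Put
$$\Delta_k=(1+L^2k^2)^k,\qquad E_k(n)=\{j\in J:j\sim_kn\},\qquad E_k(A)=\bigcup_{n\in A}E_k(n).$$

**Lemma 3.2.**

1. *For each $a$ there are at most $\Delta_k$ points $b$ with $a\sim_kb$.*
2. *A matrix whose entries have modulus at most one, and vanish unless their indices are $\sim_k$-related, has norm at most $\Delta_k$ both on $Z$ and on $\ell_2(V)$.*
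3. *If $n,n'\in I$, $n\sim_kn'$, $l>k$ and $j\in J\setminus E_l(n)$, then $|f_n(j)g_{n'}(j)|\le L/l$.*

*Proof.* Rows and columns of $(u_{ba})$ have Euclidean norm at most $L$. Hence at most $L^2k^2$ of the $k$-arrows leave any point, and at most as many enter it. This gives (1), and the assertion about $\ell_2(V)$ follows from Schur's test.

Let $Wx(b)=\sum_{a\to b}x(a)$, the sum being over $k$-arrows. By the Cauchy–Schwarz inequality,
$$|Wx|\le Lk^2\Big(\sum_a|x(a)Ue_a|^2\Big)^{1/2}.$$
Thus (2.1) gives $\|W\|\le L^2k^2$ on $Z$. A matrix as in (2) is dominated entrywise by $(\mathrm{Id}+W)^k$, which proves (2).

In (3), both factors are at most $L$. If both were at least $1/l$, then $n\to j\to n'$ would be $l$-arrows. Following them by a path from $n'$ to $n$ would give $j\sim_ln$. ∎

Fix $0<\varepsilon<1$, and define
$$K=\lceil9L^4\varepsilon^{-2}\rceil,\qquad r(k)=\lceil9L^4\Delta_k^2\varepsilon^{-2}\rceil,\qquad k^*=2k\,r(k),\qquad\theta(k)=\frac{\varepsilon}{3\Delta_{k^*}}.$$
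For $l>k^*$, call $n\in I$ **$(k,l)$-diffuse** if there is $n'\in I$ with $n'\sim_{k^*}n$ and
$$\int_{\Omega\setminus E_l(n)}|f_ng_{n'}|\,d\mu\ge\theta(k).\tag{3.1}$$
It is essential that $K$ is independent of $k$ and that $\theta(k)$ is independent of $l$.

**Lemma 3.3.** *Let $k_1,\dots,k_{K+1}\in\mathbb N$ satisfy $k_{i+1}>k_i^*$. Let $A\subset I$ be a finite set which contains no $(k_i,k_{i+1})$-diffuse index for any $i\le K$. Then*
$$|E_{k_{K+1}}(A)|\ge(1-\varepsilon)|A|.$$

*Proof.* Let $S_i:\ell_2(A)\to\ell_2(J)$ have $(j,n)$ entry $f_n(j)$ if $j\sim_{k_i}n$, and zero otherwise. The matrices $S_{i+1}-S_i$ have disjoint supports, so their Hilbert–Schmidt norms satisfy
$$\sum_{i=1}^K\|S_{i+1}-S_i\|_{HS}^2\le\sum_{n\in A}\sum_{j\in J}|f_n(j)|^2\le L^2|A|.$$
Fix $i\le K$ with $\|S_{i+1}-S_i\|_{HS}\le L(|A|/K)^{1/2}$. Write $k=k_i$, $r=r(k)$ and $\beta=L\Delta_k$. By Lemma 3.2, $\|S_i\|\le\beta$. On $\ell_2(A)$ define
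$$Q=(\mathrm{Id}-\beta^{-2}S_i^*S_i)^r.$$
Then $0\le Q\le\mathrm{Id}$, and $Q$ is the identity on $\ker S_i$. Since $S_i$ has rank at most $|E_{k_{K+1}}(A)|$,
$$\operatorname{tr}Q\ge|A|-|E_{k_{K+1}}(A)|.\tag{3.2}$$
Also $Q_{nn'}=0$ unless $n\sim_{k^*}n'$, and
$$\|S_iQ\|\le\beta\max_{0\le t\le1}t(1-t^2)^r\le\beta r^{-1/2}.$$

Let $T_A:\ell_2(J)\to\ell_2(A)$ have entries $g_n(j)$, so that $\|T_A\|\le L$. Put $R=\mathrm{Id}-T_AS_{i+1}$. By biorthogonality,
$$R_{n'n}=\int_{\Omega\setminus E_{k_{i+1}}(n)}f_ng_{n'}\,d\mu.$$
As no point of $A$ is $(k_i,k_{i+1})$-diffuse, $|R_{n'n}|<\theta(k)$ whenever $n\sim_{k^*}n'$. Now
$$\operatorname{tr}Q=\operatorname{tr}(RQ)+\operatorname{tr}\big(T_A(S_{i+1}-S_i)Q\big)+\operatorname{tr}(T_AS_iQ).$$
The three terms are at most
$$\Delta_{k^*}\theta(k)|A|,\qquad L^2K^{-1/2}|A|,\qquad L\beta r^{-1/2}|A|,$$
respectively. For the first we used $|Q_{nn'}|\le1$, and for the second $\|Q\|_{HS}\le|A|^{1/2}$. Each bound is at most $\varepsilon|A|/3$, and (3.2) finishes the proof. ∎

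The next two lemmas are combinatorial. Fix $m\in\mathbb N$ and take $\varepsilon=1/(4m+2)$.

**Lemma 3.4.** *Let $I_0\subset I$, and suppose that $|E_k(A)|\ge(1-\varepsilon)|A|$ for all finite $A\subset I_0$. Then there are a set $I_1\subset I_0$ and an injection $\pi:I_1\to J$ with $\pi(n)\sim_kn$, such that*
$$|E_{8mk}(B)|\ge2m|B|\qquad\text{for all finite }B\subset I_0\setminus I_1.$$

*Proof.* By Hall's theorem, a subset of $I_0$ admits such an injection if all its finite subsets do. Zorn's lemma therefore gives a maximal such subset $I_1$, with an injection $\pi$. For finite $B\subset I_0\setminus I_1$ define an increasing sequence of finite sets by
$$A_0=B,\qquad A_{t+1}=B\cup\pi^{-1}(E_k(A_t)).$$

Every $j\in E_k(A_t)$ is in the range of $\pi$. Otherwise there is a path without repetitions $n_0,j_1,n_1,\dots,j_s=j$, where $n_0\in B$, $j_i\in E_k(n_{i-1})$, and $j_i=\pi(n_i)$ for $i<s$. Sending $n_{i-1}$ to $j_i$ would then give an admissible injection on $I_1\cup\{n_0\}$. Consequently
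$$|A_{t+1}|=|B|+|E_k(A_t)|\ge|B|+(1-\varepsilon)|A_t|.$$

As long as $|A_t|\le(2m+1)|B|$, this gives $|A_{t+1}|\ge|A_t|+|B|/2$. Hence $|A_{4m}|\ge(2m+1)|B|$, that is, $|E_k(A_{4m-1})|\ge2m|B|$. Finally, $E_k(A_{4m-1})\subset E_{8mk}(B)$. ∎

In the following lemma the nonatomic part is treated as by Dor [7]. The grouping of the atoms follows the rounding method of Shmoys and Tardos [14].

**Lemma 3.5.** *Let $D$ and $D'$ be disjoint countable sets. For $n\in D$, let $h_n\in L_1(\mu)$ and $\psi_n$ be nonnegative functions, and let $c_n>0$. Suppose that*
$$\sum_{n\in D}\psi_n\le1,\qquad\int\psi_nh_n\,d\mu\ge c_n,\qquad h_n(j)\le\frac{c_n}{18m}\quad(j\in J).$$
*Let $(H_n)_{n\in D'}$ be finite subsets of $J$, any $p$ of which cover at least $2mp$ points. Then there are pairwise disjoint measurable sets $F_{n,q}$, for $n\in D\cup D'$ and $1\le q\le m$, such that:*

- *$\int_{F_{n,q}}h_n\,d\mu\ge c_n/(18m)$ if $n\in D$;*
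- *$F_{n,q}$ is a single point of $H_n$ if $n\in D'$.*

*Proof.* Let $D_0$ be the set of $n\in D$ with $\int_{\Omega_0}\psi_nh_n\ge c_n/2$. Consider the families $(\psi'_n)_{n\in D_0}$ in $L_\infty(\Omega_0)$ with
$$\psi'_n\ge0,\qquad\sum\psi'_n\le1,\qquad\int_{\Omega_0}\psi_n'h_n\ge c_n/2.$$
They form a nonempty convex set, compact in the product of the weak$^*$ topologies. Take an extreme point.

We claim that it consists of indicator functions. If not, there are $n$, $\eta>0$ and a set $G$ of positive measure on which $\eta\le\psi_n'\le1-\eta$. We may also arrange that, on $G$, either the sum of the family is at most $1-\eta$, or $\psi'_{n'}\ge\eta$ for a fixed $n'\ne n$. Since $\Omega_0$ is nonatomic, there is a nonzero $v$ with $|v|\le\eta\chi_G$ which is orthogonal to $h_n$ and, in the second case, to $h_{n'}$. Replacing $\psi_n'$ by $\psi_n'\pm v$, and in the second case $\psi_{n'}'$ by $\psi'_{n'}\mp v$, contradicts extremality.

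We thus have disjoint subsets of $\Omega_0$, indexed by $D_0$. Cut the $n$-th set into $m$ pieces on which $h_n$ has equal integrals. These are the $F_{n,q}$ for $n\in D_0$.

For $n\in D\setminus D_0$, choose a finite subset of $J$ on which $\sum\psi_n(j)h_n(j)\ge c_n/3$, and list it in decreasing order of $h_n$. Since $\psi_n\le1$, we can cut the list into consecutive *groups* $G_1,\dots,G_p$, each of $\psi_n$-mass in $[2m,2m+1)$, and a remainder $G_{p+1}$ of mass less than $2m$. For any choice of points $j_s\in G_s$, $s\le p$, we have $h_n\le h_n(j_s)$ on $G_{s+1}$. All masses are at most $3m$, so
$$\frac{c_n}3\le3m\cdot\frac{c_n}{18m}+3m\sum_{s=1}^ph_n(j_s).$$
Hence
$$\sum_{s=1}^ph_n(j_s)\ge\frac{c_n}{18m}.\tag{3.3}$$

Now take the groups for all $n\in D\setminus D_0$ together. Because $\sum\psi_n\le1$, any $p$ of them cover at least $2mp$ points. Add the sets $H_n$ to this family. Among any $p$ members of the enlarged family, at least half are of the same kind, so they cover at least $mp$ points.

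Apply Hall's theorem to the family in which each member is repeated $m$ times. It selects $m$ points from each member, all the selected points being distinct. For $n\in D'$, let $F_{n,q}$ be the $q$-th point selected from $H_n$. For $n\in D\setminus D_0$, let $F_{n,q}$ consist of the $q$-th points selected from the groups of $n$, and use (3.3). ∎

We now state the main result, followed by the quantitative splitting theorem from which it is derived.

**Theorem 3.6.** *Let $(f_n)$ be a complemented lattice anti-Euclidean unconditional basic sequence in an order-continuous Banach lattice $Y$. Then $(f_n)$ is equivalent to a complemented disjoint sequence in $Y\oplus Y$. More generally, for every $m$, its $m$-th power is equivalent to a complemented disjoint sequence in $Y^{m+1}$.*

**Theorem 3.7.** *Let $\mathcal X$ be a lattice anti-Euclidean family, $M\ge1$ and $m\in\mathbb N$. There is $C=C(\mathcal X,M,m)$ with the following property. Let $X\in\mathcal X$ be indexed by $I$, and let $Y$ be an order-continuous Köthe function space. Let $S:X\to Y$ and $T:Y\to X$ satisfy $TS=\mathrm{Id}$ and $\|S\|,\|T\|\le M$. Then there is a partition $I=I_1\cup I_2$ such that:*

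1. *$(e_n)_{n\in I_1}$ is $C$-equivalent to a sequence of pairwise disjoint atoms of $Y$.*
2. *There are operators $S_q:X_{I_2}\to Y$ and $T_q:Y\to X_{I_2}$, $1\le q\le m$, of norm at most $C$, such that $T_qS_{q'}=\delta_{qq'}\mathrm{Id}$ and all the vectors $S_qe_n$ are pairwise disjoint. In particular $(X_{I_2})^m\prec Y$.*

*Proof of Theorem 3.7.* We keep the notation above. Put $k_1=1$. Given $k_i$, with $i\le K$, let
$$\delta_i=\delta\big(\mathcal X,\max\{M\Delta_{k_i^*},1/\theta(k_i)\}\big)$$
be the constant of Lemma 2.1. Then choose $k_{i+1}>k_i^*$ so large that
$$\frac L{k_{i+1}}\le\frac{\delta_i}{18mK}.\tag{3.4}$$
All these numbers depend only on $\mathcal X$, $M$ and $m$.

Let $D_i$ be the set of $(k_i,k_{i+1})$-diffuse indices not in $D_1\cup\dots\cup D_{i-1}$, and let $D=\bigcup_{i\le K}D_i$. For $n\in D_i$, choose $\sigma(n)\sim_{k_i^*}n$ so that (3.1) holds with $n'=\sigma(n)$. Put
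$$h_n=|f_ng_{\sigma(n)}|\,\chi_{\Omega\setminus E_{k_{i+1}}(n)}.$$
By Lemma 3.2(2), the operator
$$T^{(i)}:Y\to X_{D_i},\qquad T^{(i)}y=\big(Ty(\sigma(n))\big)_{n\in D_i},$$
has norm at most $M\Delta_{k_i^*}$. Its adjoint takes $e_n^*$ to $g_{\sigma(n)}$. So Lemma 2.1 applies to $S|_{X_{D_i}}$ and $T^{(i)}$, and gives $(\phi_n)_{n\in D_i}$ satisfying (2.2) with $\delta=\delta_i$.

For $n\in D_i$ put $\psi_n=\phi_n/K$ and $c_n=\delta_i/K$. Then $\sum_{n\in D}\psi_n\le1$ and $\int\psi_nh_n\ge c_n$. By Lemma 3.2(3) and (3.4), $h_n(j)\le c_n/(18m)$ for all $j\in J$.

Let $I_0=I\setminus D$ and $k=k_{K+1}$. By Lemma 3.3 we may apply Lemma 3.4, obtaining $I_1$ and $\pi$. Lemma 3.2(2) shows that the map $e_n\mapsto\chi_{\{\pi(n)\}}$, $n\in I_1$, and its inverse have norm at most $\Delta_k$. This proves (1).

Put $D'=I_0\setminus I_1$ and $I_2=D\cup D'$, and let $H_n=E_{8mk}(n)$ for $n\in D'$. Lemma 3.5 now gives pairwise disjoint sets $F_{n,q}$. Define
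$$v_{n,q}=|f_n|\chi_{F_{n,q}},\qquad v^*_{n,q}=|g_{\sigma(n)}|\chi_{F_{n,q}}\qquad(n\in D),$$
and $v_{n,q}=v^*_{n,q}=\chi_{F_{n,q}}$ for $n\in D'$. The numbers $\beta_{n,q}=\int v_{n,q}v_{n,q}^*\,d\mu$ are bounded below by $\min\{1,\min_i\delta_i/(18mK)\}$.

Fix $q$ and a finitely supported sequence $(a_n)$. Disjointness gives
$$\Big|\sum_{n\in D}a_nv_{n,q}\Big|\le\Big(\sum_{n\in D}|a_nf_n|^2\Big)^{1/2},\qquad\Big|\sum_{n\in D_i}a_nv^*_{n,q}\Big|\le\Big(\sum_{n\in D_i}|a_ng_{\sigma(n)}|^2\Big)^{1/2}.$$
Apply (2.1) to $S$ and to the adjoints of the $T^{(i)}$. For the indices in $D'$, apply Lemma 3.2(2), with $8mk$ in place of $k$, and duality. We obtain $C'=C'(\mathcal X,M,m)$ such that
$$\Big\|\sum_{I_2}a_nv_{n,q}\Big\|_Y\le C'\Big\|\sum_{I_2}a_ne_n\Big\|_X,\qquad\Big\|\sum_{I_2}a_nv_{n,q}^*\Big\|_{Y^*}\le C'\Big\|\sum_{I_2}a_ne_n^*\Big\|_{X^*}.$$
Set
$$S_qe_n=v_{n,q},\qquad T_qy=\sum_{n\in I_2}\beta_{n,q}^{-1}\Big(\int yv_{n,q}^*\,d\mu\Big)e_n.$$
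The first estimate bounds $S_q$. By the second, the part of the last series indexed by a finite set $B$ has norm at most
$$C'(\inf\beta_{n,q})^{-1}\,\big\|y\chi_{\bigcup_{n\in B}F_{n,q}}\big\|_Y.$$
Since $Y$ is order-continuous, the series converges, and $T_q$ is bounded as required. The identities $T_qS_{q'}=\delta_{qq'}\mathrm{Id}$ follow from disjointness. ∎

*Proof of Theorem 3.6.* The band generated by $(f_n)$ is a projection band with a weak unit, so we may assume that $Y$ is a Köthe function space. Apply Theorem 3.7 to the sequence space $X$ induced by $(f_n)$. Atoms span a projection band, so $X_{I_1}\prec Y$. Use one copy of $Y$ for each of the $m$ copies of $X_{I_1}$, and one further copy for $(X_{I_2})^m$. ∎

**Remarks.** If $Y$ is nonatomic then $I_1$ is empty, and we recover Theorem 3.4 of [5]. In contrast with Theorem 3.6 of [5], our disjoint vectors need not be restrictions of the $f_n$.

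The anti-Euclidean hypothesis cannot simply be omitted. For $1<p<\infty$, $p\ne2$, the space $(\sum\ell_2^n)_{\ell_p}$ is isomorphic to $\ell_p$, but its natural basis is not equivalent to a disjoint sequence in any power of $\ell_p$.

## 4. An example

The example sketched in [5] uses a space of Gowers and is not anti-Euclidean. The following one is elementary and treats all powers at once. Shifting averages along sets of geometrically growing size is a familiar device; compare [9].

**Theorem 4.1.** *There are isomorphic anti-Euclidean sequence spaces $X$ and $Y$ such that, for every $m$, the basis of $X^m$ is not equivalent to a disjoint sequence in $Y^m$.*

*Proof.* We construct spaces $X_i$ and $Y_i$ of equal finite dimension, and let $X$ and $Y$ be their $\ell_1$-sums. Put $d_i=\sum_{h<i}\dim X_h$. Choose $1<p\le2$, with conjugate exponent $p'$, and then an integer $r\ge1$, both depending on $i$, such that
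$$(i+d_i)^{1/p'}\le2,\qquad2^r\ge\max\{i^{p'},d_i\}.$$
For a finite set $\Lambda$, let $V_i(\Lambda)$ be $\mathbb R^\Lambda$ with the norm $\max\{\|x\|_p,\|x\|_1/i\}$. Unit vectors have norm one, and a sum of $2^r$ distinct unit vectors has norm $2^r/i$. Bounding the maximum below by the average, we also get
$$\Big\|\sum y_t\Big\|\ge\frac14\sum\|y_t\|\tag{4.1}$$
for any $i+d_i$ or fewer disjoint vectors. This inequality passes to $\ell_1$-sums.

Let $\Lambda$ be the disjoint union of sets $C_{a,s}$ of cardinality $2^s$, where $1\le a\le2^{r+1}$ and $0\le s\le r$. Let $\Lambda'$ be the union of those with $s\ge1$. Define
$$X_i=V_i(\Lambda),\qquad Y_i=V_i(\Lambda')\oplus_1\ell_1^{2^{r+1}}.$$

Write $x\in X_i$ as $x_0+\sum_{a,s}\lambda_{a,s}2^{-s}\chi_{C_{a,s}}$, where $x_0$ has sum zero on each $C_{a,s}$. Then $x_0$ is supported on $\Lambda'$. Map $x$ to
$$\Big(x_0+\sum_a\sum_{s<r}\lambda_{a,s}2^{-s-1}\chi_{C_{a,s+1}},\ \ (\lambda_{a,r}/i)_a\Big)\in Y_i.$$
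Averaging over the sets $C_{a,s}$ is contractive. The shift from $s$ to $s+1$ preserves the $\ell_1$-norm and multiplies the $\ell_p$-norm by $2^{-1/p'}$. Also
$$\Big\|\sum_a\lambda_{a,r}2^{-r}\chi_{C_{a,r}}\Big\|=\sum_a|\lambda_{a,r}|/i.$$
Hence these maps are isomorphisms with absolute constants, and $X$ is isomorphic to $Y$.

To see that $Y$ is anti-Euclidean we argue as in Proposition 5.3 of [5]. Otherwise the tails $(\sum_{h\ge i}Y_h)_{\ell_1}$, having finite codimension, contain uniformly complemented copies of $\ell_2^i$. Their ultraproduct then contains an infinite-dimensional complemented Hilbert space. But by (4.1) it satisfies a lower $1$-estimate, so it is isomorphic to an $L_1$-space. This is impossible.

Finally, give the powers their $\ell_1$-sum norms, and suppose that the basis of $X^m$ is $C$-equivalent to a disjoint sequence in $Y^m$. Consider the $m\dim X_i$ vectors of this sequence corresponding to $X_i^m$. The band $(Y_1\oplus\dots\oplus Y_{i-1}\oplus V_i(\Lambda'))^m$ has dimension
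$$m(d_i+\dim X_i-2^{r+1})\le m(\dim X_i-2^r).$$
So at least $m2^r$ of our vectors are disjoint from it, and $2^r$ of these come from a single copy of $X_i$. They lie in an $\ell_1$-sum of $\ell_1$-spaces and spaces $Y_h$ with $h>i$. Since $2^r\le d_{i+1}$, (4.1) shows that their sum has norm at least $2^r/(4C)$. This norm is also at most $C2^r/i$. Thus $i\le4C^2$ for every $i$, a contradiction. ∎

## 5. Applications to almost uniqueness

In the rest of the paper all bases are normalized. We begin in finite dimensions.

**Corollary 5.1.** *Let $\mathcal X$ be lattice anti-Euclidean, $M\ge1$ and $\eta>0$. There is $C=C(\mathcal X,M,\eta)$ with the following property. Suppose that the identity of $X\in\mathcal X$ factors through a $d$-dimensional sequence space $Y$, by operators of norm at most $M$. Then, after removal of at most $\eta d$ vectors, the basis of $X$ is $C$-equivalent to distinct basis vectors of $Y$.*

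*Proof.* Apply Theorem 3.7 with $m\ge1/\eta$, and note that $m|I_2|\le d$. ∎

Theorem 4.1 of [5] is the case where $X$ and $Y$ are isomorphic. We next give an infinite-dimensional counterpart, which needs no assumption about squares.

**Theorem 5.2.** *Let $X$ and $Y$ be isomorphic lattice anti-Euclidean sequence spaces on $I$ and $J$, and let $m\in\mathbb N$. There are $I'\subset I$ and $J'\subset J$ such that the bases of $X_{I'}$ and $Y_{J'}$ are permutatively equivalent, and*
$$(X_{I\setminus I'})^m\prec Y,\qquad(Y_{J\setminus J'})^m\prec X.$$

*Proof.* Apply Theorem 3.7 in both directions. We get injections $\pi:I_1\to J$ and $\rho:J_1\to I$, each inducing an equivalence of basic sequences, with $(X_{I\setminus I_1})^m\prec Y$ and $(Y_{J\setminus J_1})^m\prec X$. We combine them by the argument of Mendelsohn and Dulmage [12].

Draw the arrows $n\to\pi(n)$ and $j\to\rho(j)$. The components of this graph are even cycles and paths. Select alternate arrows in each component. Begin with the first arrow if there is one, and otherwise include the last arrow if there is one. Only terminal vertices can be left uncovered, and these are not in $I_1\cup J_1$.

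The selected arrows give a bijection between sets $I'\supset I_1$ and $J'\supset J_1$. It agrees with $\pi$ on one part of $I'$ and with $\rho^{-1}$ on the rest. By unconditionality it induces an equivalence. ∎

## 6. Further examples: Nakano spaces

Theorem 5.9 of [5] proves uniqueness of the unconditional basis of $\ell_1(\ell_{p_i}^{N_i})$ under conditions which make the basis equivalent to its square. Its authors asked whether $p_i\downarrow1$ is enough. Here we treat exponents that converge quickly, where a direct estimate disposes of the thin parts.

**Lemma 6.1.** *There is an absolute constant $\kappa$ with the following property. Let $2\le s\le t<\infty$. Let $F$ be an $s$-concave and $H$ a $t$-convex Banach lattice, both with constant one. Let $A:F\to H$ and $B:H\to F$ satisfy $\|A\|\|B\|\le M$, where $M\ge1$. If $BA$ is the identity on a subspace of dimension $d$, and $t\ge\kappa M^2s$, then $d\le(\kappa M)^s$.*

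*Proof.* By the Dvoretzky–Rogers lemma (see [13]), the subspace contains at least $d/2$ vectors $z_i$ with $\|z_i\|\ge1/4$ and $\|\sum a_iz_i\|\le(\sum a_i^2)^{1/2}$ for all scalars $a_i$. Put $\Gamma=\|(\sum|z_i|^2)^{1/2}\|$. Since $s\ge2$ and $F$ is $s$-concave,
$$\Gamma\ge\tfrac14(d/2)^{1/s}.\tag{6.1}$$

Let $G=\sum\gamma_iz_i$, with independent standard Gaussian $\gamma_i$. Put $b_t=(\mathbb E|\gamma_1|^t)^{1/t}$, which is of order $\sqrt t$. Concavity gives $\mathbb E\|G\|\le b_s\Gamma$. As $\|G\|$ is a $1$-Lipschitz function of $(\gamma_i)$, Gaussian concentration gives
$$(\mathbb E\|G\|^t)^{1/t}\le b_s\Gamma+c\sqrt t$$
with an absolute constant $c$. On the other hand $z_i=BAz_i$, so (2.1) and the $t$-convexity of $H$ give
$$b_t\Gamma\le K_G\|B\|\,\big\|(\mathbb E|AG|^t)^{1/t}\big\|\le K_GM(\mathbb E\|G\|^t)^{1/t}.$$
Thus $\Gamma\le c'M(\Gamma\sqrt{s/t}+1)$ for an absolute $c'$. If $t\ge4c'^2M^2s$, then $\Gamma\le2c'M$, and (6.1) gives the result. ∎

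**Theorem 6.2.** *Let $2\ge p_1>p_2>\dots>1$ satisfy $(p_{i+1}-1)/(p_i-1)\to0$, and let $(N_i)$ be any positive integers. Then $Y=\ell_1(\ell_{p_i}^{N_i})$ has a unique unconditional basis, up to equivalence and permutation. If $N_i^{1-1/p_i}$ is unbounded, then $Y$ is not isomorphic to $Y^2$.*

*Proof.* We use the following facts from Section 5 of [5]. Since $p_i-1=O(1/\log i)$, the space $Y^2$ is, up to equivalence of norms, the Nakano space in which the exponent $p_i$ is repeated $2N_i$ times (proof of Theorem 5.9 there). This space is right-dominant of index one, and hence anti-Euclidean (Proposition 5.3). Each normalized complemented disjoint sequence in it is permutatively equivalent to a subsequence of its basis (Theorem 5.6).

By our Theorem 3.6, every unconditional basis of $Y$ is therefore permutatively equivalent to the basis of a space $X=\ell_1(\ell_{p_i}^{\tilde N_i})$, with $0\le\tilde N_i\le2N_i$. We claim that if any such $X$ is isomorphic to $Y$, then for some $C\ge1$,
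$$|\tilde N_i-N_i|\le2C^{p_i'}\qquad(i\ge1).\tag{6.2}$$

Let $R:X^*\to Y^*$ be an isomorphism. Fix a large $i$, and put $s=p_i'$ and $t=p_{i+1}'$. Let $F$ consist of the first $i$ summands of $X^*$, renormed as an $\ell_s$-sum. This changes the norm by a factor at most $i^{1/s}\le2$. Let $H$ be the band of $Y^*$ formed by the summands after the $i$-th. Then $F$ is $s$-concave and $H$ is $t$-convex, both with constant one.

Let $A:F\to H$ and $B:H\to F$ be obtained from $R$ and $R^{-1}$ by restriction and band projection. Then $\|A\|\|B\|\le2\|R\|\|R^{-1}\|$. The operator $BA$ is the identity on $\{z\in F:Rz\in H\}$, a space of dimension at least $\sum_{h\le i}(\tilde N_h-N_h)$. Since $t/s\to\infty$, Lemma 6.1 bounds this sum by $C^{p_i'}$ for all large $i$.

Interchanging $X$ and $Y$, and increasing $C$ to cover the initial indices, we get
$$\Big|\sum_{h\le i}(\tilde N_h-N_h)\Big|\le C^{p_i'}\qquad(i\ge1).$$
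Subtracting consecutive sums proves (6.2).

By (6.2), any $|\tilde N_i-N_i|$ unit vectors of $\ell_{p_i}$ are $2C$-equivalent to unit vectors of $\ell_1$. So the bases of $X$ and $Y$ both arise from that of $X_0=\ell_1(\ell_{p_i}^{\min(N_i,\tilde N_i)})$ by adjoining a finite or infinite $\ell_1$-basis. The basis of $X_0$ has an infinite subsequence equivalent to the $\ell_1$-basis, which absorbs either addition. The two bases are thus permutatively equivalent.

If $Y^2$ is isomorphic to $Y$, then (6.2) with $\tilde N_i=2N_i$ gives $N_i^{1/p_i'}\le2C$. ∎

**Remark.** The proof of Theorem 6.2 would work equally well with an unspecified power in place of $Y^2$. Lemma 6.1, however, needs $t/s$ to be large, and we have not settled the question of [5] for arbitrary $p_i\downarrow1$.
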